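\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Markovian limit for quantum spin lattices]{The Markovian limit for long time dynamics in quantum spin lattices coupled to Gaussian baths}
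\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a lattice of quantum spins in which every site is coupled, with strength $\lambda$, to its own Gaussian bath. The spin Hamiltonian is a commuting finite-range interaction plus an arbitrary finite-range term of order $\lambda^2$. This covers the weak coupling limit for commuting models and the singular coupling limit for all finite-range models. In any dimension, we prove that local observables follow the limiting Lindblad equation with an error of optimal order that depends neither on the volume nor on the initial state. If the limiting generator is rapidly mixing, the error is also uniform in time. For exponentially decaying bath correlations, the exact dynamics then forgets its initial state up to an error that is stretched-exponentially small in $1/\lambda$. Under a Dobrushin condition it relaxes exponentially to a unique steady state, for all $\lambda$ below a threshold independent of the volume.
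\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Lambda\subset\mathbb Z^d$, $d\ge1$, be a finite box with a $q$-level quantum spin at each site. This article concerns the dynamics generated by the Hamiltonian
\begin{equation}\label{eq:model}
H_\lambda=H_0+\lambda^2V+H_B+\lambda\sum_aA_a\otimes B_a .
\end{equation}
Here $H_0$ is a sum of commuting finite-range terms and $V$ is an arbitrary finite-range Hamiltonian. The operator $H_B$ generates independent Gaussian baths, one for each site, whose fields $B_a$ couple to local spin operators $A_a$.

The baths remember their past interaction with the spins, so the reduced dynamics is not a semigroup. If time is measured in units of $\lambda^{-2}$, this memory has length $\ve=\lambda^2$. As $\ve\to0$ one expects spin observables to obey, in the frame rotating with $H_0$, a Lindblad equation
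\begin{equation}\label{eq:lindblad}
\partial_tY=LY,
\end{equation}
where $L$ is the Davies generator \eqref{eq:L}. For $V=0$ this is the weak coupling limit of a commuting Hamiltonian. For $H_0=0$ it is the singular coupling limit of an arbitrary Hamiltonian $V$ \cite{Palmer}.

For a fixed box, the passage from \eqref{eq:model} to \eqref{eq:lindblad} is Davies' theorem \cite{Davies}. Equation \eqref{eq:lindblad} has since become the standard model for the thermalization of large spin systems and quantum memories, and a great deal is known about it uniformly in the volume \cite{AFH,KB,KACR}. Its derivation, however, sends $\lambda$ to zero with the volume fixed, while in a macroscopic sample it is $\lambda$ that is fixed. Our goal is to show that the limits $\lambda\to0$, $\Lambda\uparrow\mathbb Z^d$ and $t\to\infty$ can be interchanged, and to describe the long time behavior of \eqref{eq:model} at fixed coupling.

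\subsection{Overview of the main results}

The baths start in their stationary Gaussian state, and the spins start in an arbitrary state. We write $\Phi_t(O)$ for the exact reduced Heisenberg evolution of a spin observable $O$ at physical time $t/\lambda^2$, and $\alpha$ for the Heisenberg evolution generated by $H_0$. Our first result compares $\Phi_t$ with \eqref{eq:lindblad}.

\begin{theorem}\label{thm:intro1}
Suppose that the bath correlation functions have a finite first moment, and let $O$ be a local observable. There is a constant $C$, independent of $\Lambda$, $\lambda$ and $t$, such that the following hold.
\begin{enumerate}
\item Without further assumptions, $\|\Phi_t(O)-\alpha_{t/\lambda^2}e^{tL}O\|\le C\lambda^2(1+t)^{2d+1}$.
\item If $L$ is rapidly mixing, then $\sup_{t\ge0}\|\Phi_t(O)-\alpha_{t/\lambda^2}e^{tL}O\|\le C\lambda^2$.
\end{enumerate}
\end{theorem}

The order $\lambda^2$ cannot be improved. The precise version, Theorem \ref{thm:limit}, also allows correlations that are merely integrable. It turns a uniform modified logarithmic Sobolev inequality for $L$ into a statement about \eqref{eq:model}. For instance, a commuting spin chain coupled to thermal baths at any positive temperature thermalizes locally, up to $O(\lambda^2)$, in a time independent of its length (Corollary \ref{cor:thermal}).

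Theorem \ref{thm:intro1} leaves open whether the remaining $O(\lambda^2)$ depends on the initial state. Our second result addresses this question.

\begin{theorem}\label{thm:intro2}
Suppose that the bath correlation functions decay exponentially.
\begin{enumerate}
\item If $L$ is rapidly mixing, then in every volume local observables forget the initial state exponentially fast, up to an error $O(\exp(-c\lambda^{-1/(5d)}))$.
\item If $L$ satisfies a Dobrushin condition, there is $\lambda_0>0$, independent of $\Lambda$, such that for $0<\lambda\le\lambda_0$ the spins converge to a unique steady state in physical time $O(\lambda^{-2}\log|\Lambda|)$. This state has a thermodynamic limit and is locally within $O(\lambda^2)$ of the steady state of $L$.
\end{enumerate}
\end{theorem}

The precise versions are Theorems \ref{thm:forget} and \ref{thm:exact}. Detailed balance is not assumed, so the baths may have different temperatures.

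Two questions are not settled here. We do not treat a non-commuting $H_0$ of order one at weak coupling. We also do not know whether the error in Theorem \ref{thm:intro2}(1) can be removed. The stability of rapid mixing is delicate even for Markovian perturbations \cite{MRSCT}.

\subsection{Previous related literature and methodology of proofs}

For a fixed finite system, return to equilibrium at small coupling was proved in \cite{JP,BFS,DK}, and Merkli \cite{Merkli} showed that the Davies approximation holds for all times. The constants and the admissible couplings in these works depend on the system. Explicit bounds on the Born--Markov remainder were derived from Wick's theorem in \cite{ML,NR} and taken to all orders in \cite{AN}. They are trace-norm bounds, and they grow with the number of baths. Trace-norm guarantees for thermalization by system--bath interactions, with couplings that shrink with the number of spins, appear in \cite{SSAFR,CDZ}. See also \cite{DLZ} for engineered ancilla baths in one dimension, and \cite{SNMU} for a locality-based derivation of master equations.

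The question of validity in the thermodynamic limit was addressed by Ikeuchi and Mori \cite{IM}. They showed that the errors of the universal Lindblad equation vanish for local observables in the weak and singular coupling limits, under an assumption of accelerated dissipation. Their setting allows a non-commuting $H_0$, but their conclusion is conditional. For the models \eqref{eq:model} we need no such assumption.

Two other lines of work are close to ours. Cubitt, Lucia, Michalakis and P\'erez-Garc\'ia \cite{CLMP} proved that local observables of rapidly mixing Lindbladians are stable under small local Lindbladian perturbations. Trivedi, Franco Rubio and Cirac \cite{TFC} considered weak non-Markovian Gaussian noise added to a given evolution. In our problem the baths produce all of the dissipation, and their correlation functions are not close to a Dirac mass in total variation. Secondly, Yu, Rudner and Trivedi \cite{YRT} proved Lieb--Robinson bounds for Gaussian baths, which reduce questions on bounded time intervals to finite volumes. To our knowledge, the time-uniform error bound and the volume-independent relaxation theorems for \eqref{eq:model} are new.

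To handle the unbounded fields we use an idea of \cite{YRT}: on vectors produced by the dynamics and by operations on the spins, the annihilation operators act as if they were bounded. We test operators only against such vectors, which we call histories. For Theorem \ref{thm:intro1} we follow the Wick expansion of \cite{ML,NR}, but bound the remainder by an oscillation seminorm of the observable, with no factor of the volume. The Duhamel argument of \cite{CLMP} then applies.

Theorem \ref{thm:intro2} needs an error that is proportional to the dependence of the \emph{exact} evolved observable on the spins. We measure this dependence site by site against all histories. By switching off the interaction near one site for a short time, we show that it obeys the same one-step inequality as for $L$ (Proposition \ref{prop:step}). This extends to dynamics with memory the oscillation method for Markov processes \cite{Liggett,MZ}, which has recently been developed for quantum Gibbs samplers \cite{BLMT,RF}.

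\subsection{Organization of the paper}

Section \ref{sec:setting} fixes the setting, and Section \ref{sec:results} states the assumptions and results. Section \ref{sec:apriori} contains a priori estimates for the exact dynamics. The Markovian limit is proved in Section \ref{sec:limit} and the relaxation theorems in Section \ref{sec:relax}. Section \ref{sec:markov} supplies the estimates on $e^{tL}$ used in Section \ref{sec:limit}. Appendix \ref{sec:app} verifies the Dobrushin condition for two classes of models.

\section{Functional Setting}\label{sec:setting}

We use the sup distance on $\mathbb Z^d$. A box is a product of $d$ finite intervals, and $\cA_\Lambda$ is the algebra of operators on $\mathfrak h_\Lambda=\bigotimes_{x\in\Lambda}\mathbb C^q$. Fix a range $r_0\ge1$ and put $R=3r_0$. For $Z\subset\Lambda$ let $Z^+=\{y\in\Lambda:\dist(y,Z)\le R\}$, let $Z^{+n}$ be the result of $n$ such enlargements, and write $x^+=\{x\}^+$.

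Let $\tr$ be the normalized trace, $E_x$ the normalized partial trace over the site $x$, and $\delta_x=\id-E_x$. Define
\[
\tn{Y}=\sum_x\|\delta_xY\|,\qquad \tn{Y}_2=\sum_{x,y}\min\{\|\delta_xY\|,\|\delta_yY\|\}\ \ge\ \tn Y .
\]
Linear maps $\cS$ on $\cA_\Lambda$ are extended by the identity to all other tensor factors, and $\|\cS\|$ always denotes the completely bounded norm. We say that $\cS$ is \emph{localized in} $Z$ if it has the form $\cS_Z\otimes\id_{\Lambda\setminus Z}$. If in addition $\cS 1=0$, we call $\cS$ a \emph{difference operator in} $Z$. In that case, with $Z=\{x_1,\dots,x_n\}$,
\begin{equation}\label{eq:tele}
\cS=\sum_{j=1}^n\cS E_{x_1}\cdots E_{x_{j-1}}\delta_{x_j},\qquad\text{so that}\qquad \|\cS Y\|\le\|\cS\|\sum_{x\in Z}\|\delta_xY\|.
\end{equation}
In the same way, $\|Y-\tr Y\|\le\tn Y$. For a difference operator in $x^+$ we also have
\begin{equation}\label{eq:second}
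\tn{\cS Y}\le C\|\cS\|\sum_{z\in x^+}\sum_y\min\{\|\delta_zY\|,\|\delta_yY\|\}.
\end{equation}
Indeed, the boundedly many terms $\|\delta_y\cS Y\|$ with $y\in x^+$ are controlled by \eqref{eq:tele}. For $y\notin x^+$ we have $\|\delta_y\cS Y\|=\|\cS\delta_yY\|\le\|\cS\|\sum_{z\in x^+}\|\delta_z\delta_yY\|$, and $\delta_z$ commutes with $\delta_y$.

Next we describe the baths. Each site $x$ carries $m$ labels $a=(x,i)$, a Hilbert space $\mathfrak k_x$ with a self-adjoint operator $\mathfrak d_x$, and vectors $f_a\in\mathfrak k_x$. On the bosonic Fock space over $\bigoplus_x\mathfrak k_x$, with vacuum $\Omega$, we take $H_B$ to be the second quantization of $\bigoplus_x\mathfrak d_x$ and $B_a=b(f_a)+b^*(f_a)$. The correlation functions are
\[
K_{ac}(w)=\la f_a,e^{-iw\mathfrak d_x}f_c\ra=\overline{K_{ca}(-w)}
\]
for labels $a,c$ at the same site $x$, and zero otherwise. The reduced dynamics depends on the baths only through $K$. Every continuous positive definite $K$ arises in this way, including those of thermal baths \cite{AW} and of classical Gaussian noise. Put
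\[
k(w)=\sup_x\sum_{a,c\text{ at }x}|K_{ac}(w)|,\qquad K^\ve_{ac}(w)=\ve^{-1}K_{ac}(w/\ve),\qquad \tau(w)=\int_{w/\ve}^\infty k(u)\,du .
\]
With $b_a(t)=\ve^{-1/2}b(e^{it\mathfrak d_x/\ve}f_a)$ we have $[b_a(t),b_c^*(s)]=K^\ve_{ac}(t-s)$. We write $B_a(t)=b_a(t)+b_a^*(t)$, and $\la\,\cdot\,\ra_\Omega$ for the partial expectation in the vacuum.

For the proofs we enlarge the Fock space so that it contains countably many independent copies of each bath, with fields $B_{a,j}(t)$, $j\ge0$. The physical bath is the copy $j=0$. We also add an ancilla $\ell^2$.

\begin{definition}\label{def:hist}
A \emph{protocol} is a Hamiltonian $H'(u)=V'(u)+\sum_{a,j}A'_{a,j}(u)B_{a,j}(u)$. The sum is finite, $V'$ and $A'_{a,j}$ are piecewise continuous families of bounded self-adjoint operators on $\mathfrak h_\Lambda\otimes\ell^2$, and $\|A'_{a,j}(u)\|\le1$. A \emph{history at time $s$} is a vector
\[
U'(s,s_n)W_nU'(s_n,s_{n-1})\cdots W_1U'(s_1,0)(\xi\otimes\Omega),\qquad 0\le s_1\le\dots\le s_n\le s,
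\]
where $U'$ is the propagator of a protocol, $\|\xi\|\le1$, and the $W_i$ are contractions on $\mathfrak h_\Lambda\otimes\ell^2$. The set of histories at time $s$ is $\cP_s$. For a possibly unbounded operator $Y$ on the spins and baths, we set
\[
\|Y\|_s=\sup\{|\la\varphi,Y\psi\ra|:\varphi,\psi\in\cP_s\}.
\]
\end{definition}

Since a protocol may vanish, $\|Y\|_s$ is nondecreasing in $s$. For bounded $Y$ we have $\|\la Y\ra_\Omega\|\le\|Y\|_s\le\|Y\|$. Additional spins can be absorbed into the ancilla, so $\|Y\|_s$ does not change when $\Lambda$ is enlarged.

\section{Assumptions and Statements of Main Results}\label{sec:results}

\subsection{Well-posedness}

To each $x\in\mathbb Z^d$ we attach self-adjoint operators $h_x$, $v_x$ and $A_a$, $a=(x,i)$, supported within distance $r_0$ of $x$. We assume the following.

\smallskip\noindent\textbf{(H)} We have $\|A_a\|\le1$ and $\|h_x\|,\|v_x\|\le J$. The $h_x$ commute with each other, and their eigenvalues belong to a fixed finite set.

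\smallskip\noindent\textbf{(M1)} The function $k$ is integrable.

\smallskip
In a box $\Lambda$ we keep the operators that are attached to sites of $\Lambda$ and supported in $\Lambda$, and set the others to zero. Then $H_0=\sum_xh_x$, $V=\sum_xv_x$ and $\alpha_t(Y)=e^{itH_0}Ye^{-itH_0}$.

Throughout, $\ve=\lambda^2\in(0,1]$. Constants $c,C$ depend only on $d,q,m,r_0$ and the data in the assumptions in force. They never depend on $\Lambda$, $\ve$ or time. Constants $C_X$ may depend in addition on the diameter of a set $X$.

By (H), only the terms $h_y$ that meet the support of a local operator contribute to its evolution. Hence
\[
\alpha_t(A_a)=\sum_\omega e^{-i\omega t}A_a^\omega,\qquad \alpha_t(v_x)=\sum_\omega e^{-i\omega t}v_x^\omega,
\]
where $\omega$ runs over a fixed finite set and the coefficients are uniformly bounded and supported in $x^+$.

Write $A_a(t)=\alpha_{t/\ve}(A_a)$ and $v_x(t)=\alpha_{t/\ve}(v_x)$. In the interaction picture and in rescaled time, \eqref{eq:model} becomes
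\begin{equation}\label{eq:H}
H(t)=\sum_{x\in\Lambda}H_x(t),\qquad H_x(t)=v_x(t)+\sum_{a\text{ at }x}A_a(t)B_a(t).
\end{equation}
This is a protocol. Let $\mathcal N$ be the number operator. For any protocol, a product of $n$ Hamiltonians has norm at most $\text{const}^n\sqrt{(p+n)!/p!}$ on the $p$-particle sector, and changes $\mathcal N$ by at most $n$. The Dyson series therefore converges on $\mathcal D=\bigcap_{\theta>0}\operatorname{Dom}(e^{\theta\mathcal N})$. It defines a unitary propagator that preserves $\mathcal D$ and is piecewise continuously differentiable there. All operator identities below hold on $\mathcal D$, which contains every history.

Let $U(t,s)$ be the propagator of \eqref{eq:H}. The reduced dynamics is
\[
\Phi_t(O)=\big\la U(t,0)^*\,\alpha_{t/\ve}(O)\,U(t,0)\big\ra_\Omega .
\]
With $G_{ac}(\omega)=\int_0^\infty K_{ac}(w)e^{i\omega w}dw$, the limiting generator is $L=\sum_{x\in\Lambda}L_x$, where
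\begin{equation}\label{eq:L}
L_xY=i[v_x^0,Y]+\sum_{a,c\text{ at }x}\sum_\omega\Big(G_{ac}(\omega)[(A_a^\omega)^*,Y]A_c^\omega+\overline{G_{ac}(\omega)}\,(A_c^\omega)^*[Y,A_a^\omega]\Big).
\end{equation}
Each $L_x$ is a Lindbladian, with positive semidefinite rate matrices $\widehat K_{ac}(\omega)=G_{ac}(\omega)+\overline{G_{ca}(\omega)}$ and a Hamiltonian part that commutes with $H_0$. It is a difference operator in $x^+$, it satisfies $\|L_x\|\le C$, and it commutes with $\alpha_t$. For $N\subset\Lambda$ we write $L_N=\sum_{x\in N}L_x$ and $H_N=\sum_{x\in N}H_x$. A superscript $B$ indicates the model built in another box $B$.

\subsection{The Markovian limit $\ve\to0$}

We use rapid mixing in the uniform sense of \cite{CLMP}.

\smallskip\noindent\textbf{(R)} There are $C_R\ge1$, $p\ge0$ and $\gamma\in(0,1]$ such that every box $B$ has a state $\omega_B$ with
\[
\|e^{tL^B}Y-\omega_B(Y)\|\le C_R|B|^pe^{-\gamma t}\|Y\|,\qquad Y\in\cA_B,\ t\ge0 .
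\]

The error will be measured by
\[
\eta(\ve)=\ve+\int_0^\infty k(w)\min\{1,\ve w\}\,dw .
\]
Under (M1), $\eta(\ve)\to0$ as $\ve\to0$. If $k$ has a finite first moment, then $\eta(\ve)\le C\ve$.

\begin{theorem}\label{thm:limit}
Assume \textup{(H)} and \textup{(M1)}, and let $O\in\cA_\Lambda$ be supported in $X$.
\begin{enumerate}
\item For all $t\ge0$, $\ \|\Phi_t(O)-\alpha_{t/\ve}e^{tL}O\|\le C_X\,\eta(\ve)(1+t)^{2d+1}\|O\|$.
\item If \textup{(R)} holds, then for all $t\ge0$,
\[
\|\Phi_t(O)-\alpha_{t/\ve}e^{tL}O\|\le C_X\,\eta(\ve)\|O\|,\qquad
\|\Phi_t(O)-\omega_\Lambda(O)\|\le C_X\big(\eta(\ve)+e^{-ct}\big)\|O\|.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The rate $\eta$ is sharp. Take one qubit with $H_0=V=0$, a single coupling $A=\sigma^3$, and $K=k\ge0$ not identically zero. Put $\Gamma=\int_0^\infty k$. Then $e^{tL}\sigma^1=e^{-4\Gamma t}\sigma^1$, while $\Phi_t(\sigma^1)=\exp(-4\int_0^t(t-w)K^\ve(w)dw)\sigma^1$. At $t=1$ the error equals $e^{-4\Gamma}(e^{4(\eta(\ve)-\ve)}-1)\ge c\,\eta(\ve)$.
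\end{remark}

\begin{corollary}\label{cor:thermal}
Assume \textup{(H)} and \textup{(M1)}. Let $\sigma_B$ be the Gibbs state of $H_0^B$ at inverse temperature $\beta$. Suppose that the dissipative part of $L^B$ has stationary state $\sigma_B$ and satisfies a modified logarithmic Sobolev inequality uniformly in the box $B$. That is, its entropy production at any state $\varrho$ is at least $\gamma_0D(\varrho\|\sigma_B)$, with $\gamma_0>0$ fixed. Then, for every $V$ allowed by \textup{(H)} and every $O$ supported in $X$,
\[
\|\Phi_t(O)-\sigma_\Lambda(O)\|\le C_X\big(\eta(\ve)+e^{-ct}\big)\|O\|,\qquad t\ge0 .
\]
\end{corollary}

\begin{remark}
The required inequality is proved in \cite{KACR} for the Davies generators considered there, in two cases: commuting chains at every positive temperature, and commuting nearest-neighbor models on $\mathbb Z^d$ at high temperature. It also holds for depolarizing noise \cite{MFW}. This noise arises when $H_0=0$ and each qubit is coupled through its three Pauli matrices to independent identical baths with $\widehat K(0)>0$. In that case the singular coupling limit is uniform in volume and time for every finite-range $V$ and every noise strength.
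\end{remark}

\subsection{Uniform relaxation at fixed coupling}

We now require exponential decay of the memory.

\smallskip\noindent\textbf{(M2)} There is $\kappa_0\in(0,1]$ with $\int_0^\infty e^{2\kappa_0w}k(w)\,dw<\infty$.

\smallskip
An example is the Ohmic thermal bath $\widehat K(\omega)=\omega e^{-\omega^2}/(1-e^{-\beta\omega})$.

\begin{theorem}\label{thm:forget}
Assume \textup{(H)}, \textup{(M2)} and \textup{(R)}. There are $c_0,\kappa>0$ with the following properties.
\begin{enumerate}
\item If $|\Lambda|\le c_0\ve^{-1/10}$, there is a state $\omega^\ve_\Lambda$ such that $\|\Phi_t(O)-\omega_\Lambda^\ve(O)\|\le C|\Lambda|^2e^{-\kappa t}\|O\|$ for all $O\in\cA_\Lambda$ and $t\ge0$.
\item For every box $\Lambda$, all states $\varrho,\varrho'$, all $t'\ge t\ge0$ and all $O$ supported in $X$,
\[
|\varrho(\Phi_t(O))-\varrho'(\Phi_{t'}(O))|\le C_X\big(e^{-ct}+\exp(-c\,\ve^{-1/(10d)})\big)\|O\|.
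\]
\end{enumerate}
\end{theorem}

To remove the last term we use a Dobrushin condition. Like those of \cite{MZ,BLMT,RF}, it involves only the local terms of $L$. Our version uses linear decompositions and completely bounded norms.

\smallskip\noindent\textbf{(D)} There are $\ell_0,C_D,\gamma,\Delta_0>0$ such that every box $\Lambda$ carries a finite family of difference operators $\cS_j$ in sets $Q_j=\{y\in\Lambda:|y-x_j|\le\ell_0\}$, $x_j\in\Lambda$, with $\|\cS_j\|\le1$ and
\begin{align}
\delta_x&=\sum_{j:\,|x_j-x|\le C_D}T'_{xj}\cS_j,&&\sum_j\|T'_{xj}\|\le C_D,\label{eq:D1}\\
\cS_i(\id+\Delta_0L_{Q_i^+})&=\sum_{j:\,|x_j-x_i|\le C_D}T_{ij}\cS_j,&&\sum_j\|T_{ij}\|\le1-\gamma\Delta_0,\label{eq:D2}
\end{align}
for all $x$ and $i$ and some linear maps $T'_{xj},T_{ij}$ on $\cA_\Lambda$.

\smallskip
Appendix \ref{sec:app} verifies (D) for weakly interacting arrays of dissipative spins, and for classical spin models under Liggett's uniqueness criterion. In both cases an arbitrary small $V$ is allowed.

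\begin{theorem}\label{thm:exact}
Assume \textup{(H)}, \textup{(M2)} and \textup{(D)}. There are $\ve_0,\kappa>0$ such that, for all $\ve\le\ve_0$ and all boxes $\Lambda$, there is a state $\omega_\Lambda^\ve$ with
\begin{equation}\label{eq:exact}
\|\Phi_t(O)-\omega^\ve_\Lambda(O)\|\le Ce^{-\kappa t}\tn O,\qquad O\in\cA_\Lambda,\ t\ge0 .
\end{equation}
Moreover, \textup{(R)} holds. For $O$ supported in $X$, we have $|\omega_\Lambda^\ve(O)-\omega_\Lambda(O)|\le C_X\,\ve\|O\|$, and $\omega^\ve_\Lambda(O)$ converges as $\Lambda\uparrow\mathbb Z^d$, exponentially in $\dist(X,\mathbb Z^d\setminus\Lambda)$.
\end{theorem}

Since $\tn O\le2|\Lambda|\,\|O\|$, the bound \eqref{eq:exact} gives convergence of the reduced state in trace norm in physical time $O(\lambda^{-2}\log|\Lambda|)$.

\section{A priori estimates}\label{sec:apriori}

We begin with the basic properties of the seminorms. They require only (M1).

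\begin{lemma}\label{lem:hist}
\begin{enumerate}
\item $\|\cS Y\|_s\le\|\cS\|\,\|Y\|_s$ for every linear map $\cS$ on $\cA_\Lambda$. In particular, the bound in \eqref{eq:tele} holds for $\|\cdot\|_s$.
\item $\|U'(u,s)^*YU'(u,s)\|_s\le\|Y\|_u$ for $u\ge s$ and every protocol.
\item Let $\psi\in\cP_s$, and let $\psi^{c,u}\in\cP_s$ be obtained from $\psi$ by inserting the contraction $A'_{c,j}(u)$ at time $u$. Then
\begin{equation}\label{eq:wick}
b_{a,j}(r)\psi=-i\sum_c\int_0^sK^\ve_{ac}(r-u)\,\psi^{c,u}\,du .
\end{equation}
Consequently, suppose that $r\ge s\ge s'$ and that the protocol of $\psi$ does not couple to the bath of $(a,j)$ after time $s'$. Then $|\la\varphi,Yb_{a,j}(r)\psi\ra|\le\tau(r-s')\|Y\|_s$ for all $\varphi\in\cP_s$. The same bound holds for $\la\psi,b^*_{a,j}(r)Y\varphi\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the representation theorem for completely bounded maps \cite[Theorem 8.4]{Paulsen}, $\cS Y=\|\cS\|\,P^*(Y\otimes1_n)P'$ with contractions $P,P':\mathfrak h_\Lambda\to\mathfrak h_\Lambda\otimes\mathbb C^n$. Identifying $\mathbb C^n\otimes\ell^2$ with $\ell^2$, these contractions map $\cP_s$ into itself. This gives (1). Part (2) holds because $U'(u,s)\cP_s\subset\cP_u$.

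For (3), put $b=b_{a,j}(r)$. Differentiating $U'(u_2,u)\,b\,U'(u,u_1)$ in $u$ gives
\[
[b,U'(u_2,u_1)]=-i\sum_c\int_{u_1}^{u_2}K^\ve_{ac}(r-u)\,U'(u_2,u)A'_{c,j}(u)U'(u,u_1)\,du .
\]
Since $b$ commutes with the $W_i$ and annihilates $\Omega$, we obtain \eqref{eq:wick}. The bounds follow from $\sum_c\int_{-\infty}^{s'}|K^\ve_{ac}(r-u)|\,du\le\tau(r-s')$.
\end{proof}

Write $\cH_y(r)Y=i[H_y(r),Y]$. Moving creation operators to the left and annihilation operators to the right gives
\begin{equation}\label{eq:normal}
\cH_yY=i[v_y,Y]+i\sum_{a\text{ at }y}\Big(b_a^*[A_a,Y]+[A_a,Y]b_a+A_a[b_a,Y]-[Y,b_a^*]A_a\Big),
\end{equation}
with all operators evaluated at time $r$.

For the rest of this section we assume (M2). Fix $O\in\cA_\Lambda$ and a terminal time $t$. For $0\le s\le t$ define
\[
O_s=U(t,s)^*\alpha_{t/\ve}(O)U(t,s),\qquad F_x(s)=\|\delta_xO_s\|_s,\qquad M_Z(s)=\sup_{y\in Z,\ s\le u\le t}e^{-\kappa_0(u-s)}F_y(u).
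\]
Thus $F_x(s)\le2\|O\|$ measures how much the spin at $x$ at time $s$ can affect the final observation, whatever happened before. Note that $M_Z(u)\le e^{\kappa_0(u-s)}M_Z(s)$ for $u\ge s$.

For $u\ge r$ set
\[
\Xi_c(u,r)=U(u,r)^*[A_c(u),O_u]U(u,r).
\]
By Lemma \ref{lem:hist}, for $c$ at $y$,
\begin{equation}\label{eq:Xi}
\|\Xi_c(u,r)\|_r\le Ce^{\kappa_0(u-r)}M_{y^+}(r).
\end{equation}
We have $\partial_uO_u=-\sum_y\cH_y(u)O_u$. Differentiate $U(u,r)^*[b_a(r),O_u]U(u,r)$ in $u$, and note that it vanishes at $u=t$. Doing the same for $b_a^*(r)$, we find
\begin{equation}\label{eq:future}
[b_a(r),O_r]=i\sum_c\int_r^t\overline{K^\ve_{ca}(u-r)}\,\Xi_c(u,r)\,du,\qquad
[O_r,b_a^*(r)]=i\sum_c\int_r^tK^\ve_{ca}(u-r)\,\Xi_c(u,r)\,du .
\end{equation}

\begin{lemma}\label{lem:speed}
\begin{enumerate}
\item $\|\cH_y(r)O_r\|_r\le CM_{y^+}(r)$. This remains true if the spin operators in $H_y$ are replaced by any others with the same norm bounds and supported in $y^+$.
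\item Let $\cS$ be a difference operator in $Z$, and let $N\subset Z^+$, possibly empty. If $\varphi_r,\psi_r\in\cP_r$ evolve under $H-H_N$, then
\[
\Big|\frac d{dr}\la\varphi_r,(\cS O_r)\psi_r\ra\Big|\le C|Z|^2\|\cS\|\,M_{Z^{+2}}(r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Y=O_r$ in \eqref{eq:normal}. The terms containing $[v_y,O_r]$ or $[A_a,O_r]$ are bounded by $CM_{y^+}(r)$, by parts (1) and (3) of Lemma \ref{lem:hist}. The last two terms obey the same bound by \eqref{eq:future}, \eqref{eq:Xi} and (M2). This proves (1).

Taking $Y=\cS O_r$ instead, and using $[b_a,\cS O_r]=\cS[b_a,O_r]$ and its analogue for $b_a^*$, we get
\[
\|\cH_y\cS O_r\|_r\le C\|\cS O_r\|_r+C\|\cS\|M_{y^+}(r)\le C|Z|\,\|\cS\|M_{Z^{+2}}(r),\qquad y\in Z^+ .
\]
The derivative in (2) is the matrix element of $\sum_{y\notin N}\cH_y\cS O_r-\sum_y\cS\cH_yO_r$. For $y\notin Z^+$ the maps $\cH_y$ and $\cS$ commute, so these terms cancel. The remaining terms, at most $C|Z|$ in number, have just been estimated.
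\end{proof}

Next we derive a light cone estimate, in the spirit of \cite{YRT}. If $O$ is supported in $X$, let $\widehat X$ be the smallest box containing the $R$-neighborhood of $X$ in $\mathbb Z^d$. For integers $\ell\ge0$ define the boxes
\[
B_\ell=\{y\in\Lambda:\dist(y,\widehat X)\le\ell\},\qquad |B_\ell|\le(\diam X+2R+2\ell+1)^d .
\]
The operator $\alpha_{t/\ve}(O)$ is supported in $\widehat X$, and it is the same for the models in $\Lambda$ and in $B_\ell$.

\begin{lemma}\label{lem:cone}
There is a constant $v_*$ such that $F_x(s)\le4\|O\|e^{v_*(t-s)-\dist(x,\widehat X)}$. Moreover, if $B=B_\ell$ and $s=t-\ell/(2v_*)\ge0$, then
\[
\|O_s-O^B_s\|_s\le C_X(1+\ell)^{d+1}e^{-\ell/2}\|O\|.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:speed}(2) with $\cS=\delta_x$ and $N=\emptyset$ gives $F_x(s)\le F_x(t)+C\int_s^tM_{x^{+2}}(r)\,dr$. Hence the finite quantity $\cM=\sup_{x,s}F_x(s)e^{\dist(x,\widehat X)-v_*(t-s)}$ satisfies $\cM\le2\|O\|+Ce^{2R}\cM/v_*$. The first claim follows for $v_*\ge2Ce^{2R}$.

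For the second, Duhamel's formula gives
\[
O_s-O_s^B=\int_s^tU(u,s)^*\sum_y\big(\cH_y(u)-\cH^B_y(u)\big)(O^B_u)\;U(u,s)\,du .
\]
A site $y$ contributes only if $y^+$ meets both $B$ and $\Lambda\setminus B$. There are at most $C|B|$ such sites, and for each of them $\dist(y^+,\widehat X)\ge\ell-2R$. By Lemma \ref{lem:speed}(1) and the first claim, both applied to $O^B$, each contributes at most $C\|O\|e^{v_*(t-s)-\ell}$ to the integrand.
\end{proof}

The last estimate of this section bounds the effect of resetting all the baths to the vacuum at time $s$. Its proof is a Gaussian interpolation.

\begin{lemma}\label{lem:reset}
We have $\|O_s-\la O_s\ra_\Omega\|_s\le C\ve\sum_xM_{\{x\}}(s)$.
\end{lemma}

\begin{proof}
Let $\varphi,\psi\in\cP_s$, and choose a copy $j\ge1$ of the baths that neither of them uses. Let $\Gamma_\theta$ be the second quantization of the rotation by the angle $\theta$ between the copies $0$ and $j$. Thus $\Gamma_\theta\Omega=\Omega$ and
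\[
\Gamma_\theta B_a(u)\Gamma_\theta^*=\cos\theta\,B_a(u)+\sin\theta\,B_{a,j}(u).
\]
The vectors $\varphi^\theta=\Gamma_\theta\varphi$ and $\psi^\theta=\Gamma_\theta\psi$ are again in $\cP_s$.

Put $g(\theta)=\la\varphi^\theta,O_s\psi^\theta\ra$. At $\theta=\pi/2$ the physical baths are in the vacuum, so $g(\pi/2)=\la\varphi,\la O_s\ra_\Omega\psi\ra$. The operator $\Gamma_\theta^*O_s\Gamma_\theta$ is $O_s$ with each $B_c$ replaced by $\cos\theta\,B_c-\sin\theta\,B_{c,j}$. The group property of $\Gamma_\theta$ and Duhamel's formula therefore give
\[
g'(\theta)=-i\sum_c\int_s^t\big\la\varphi^\theta,\big(b^*_{c,j}(u)\,\Xi_c(u,s)+\Xi_c(u,s)\,b_{c,j}(u)\big)\psi^\theta\big\ra\,du .
\]
Here we used that $\Xi_c$ does not act on the copy $j$. By Lemma \ref{lem:hist}(3) and \eqref{eq:Xi},
\[
|g'(\theta)|\le C\sum_yM_{y^+}(s)\int_0^\infty\tau(w)e^{\kappa_0w}\,dw\le C\ve\sum_xM_{\{x\}}(s).\qedhere
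\]
\end{proof}

\begin{corollary}\label{cor:conv}
Suppose that $\sum_xM_{\{x\}}(s)\le A_0e^{-\kappa(t-s)}$ for all $0\le s\le t<\infty$, with $\kappa>0$. Then $\omega^\ve_\Lambda(O)=\lim_{t\to\infty}\tr\Phi_t(O)$ exists, and
\[
\|\Phi_t(O)-\omega_\Lambda^\ve(O)\|\le\|O_s-\omega^\ve_\Lambda(O)\|_s\le CA_0e^{-\kappa(t-s)},\qquad0\le s\le t .
\]
\end{corollary}

\begin{proof}
The baths are stationary, so $\la O_s\ra_\Omega=\alpha_{s/\ve}\Phi_{t-s}(O)$. Also $\tn{\la O_s\ra_\Omega}\le\sum_xF_x(s)$. Lemma \ref{lem:reset} thus gives
\[
\|O_s-\tr\Phi_{t-s}(O)\|_s\le CA_0e^{-\kappa(t-s)}.
\]
Since $\Phi_t(O)=\la U(s,0)^*O_sU(s,0)\ra_\Omega$, we have $\|\Phi_t(O)-z\|\le\|O_s-z\|_s$ for every scalar $z$. In particular $|\tr\Phi_t(O)-\tr\Phi_{t-s}(O)|\le CA_0e^{-\kappa(t-s)}$. So the limit exists, and the stated bounds follow.
\end{proof}

When the hypothesis holds for every $O$, the functional $\omega^\ve_\Lambda$ is a state, being a limit of states.

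\section{Markovian limit as $\ve\to0$}\label{sec:limit}

In this section only (H) and (M1) are assumed. The main estimate is the following.

\begin{proposition}\label{prop:limit}
For $Y\in\cA_\Lambda$ and $0\le s\le t$,
\[
\|U(t,s)^*YU(t,s)-e^{(t-s)L}Y\|_s\le C\eta(\ve)\Big(\sup_{0\le u\le t-s}\tn{e^{uL}Y}+\int_0^{t-s}\tn{e^{uL}Y}_2\,du\Big).
\]
\end{proposition}

Because of the seminorm on the left, the approximation also holds after arbitrary operations on the spins before time $s$. We first deduce Theorem \ref{thm:limit}, using the bounds on $e^{uL}$ proved in Section \ref{sec:markov}, and then prove the proposition.

\subsection{The limit over finite and infinite time-horizons}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Apply Proposition \ref{prop:limit} with $s=0$ and $Y=\alpha_{t/\ve}(O)$, which is supported in $\widehat X$. Recall that $L$ commutes with $\alpha$. Lemma \ref{lem:markov}(1) gives $\tn{e^{uL}Y}_2\le C_X(1+u)^{2d}\|O\|$, which proves (1).

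Under (R), Lemma \ref{lem:markov}(2) gives $\tn{e^{uL}Y}_2\le C_Xe^{-cu}\|O\|$, and the first bound in (2) follows. The same lemma gives $\|e^{tL}Y-\omega_\Lambda(Y)\|\le C_Xe^{-ct}\|O\|$. Finally $\omega_\Lambda(Y)=\omega_\Lambda(O)$, because the unique stationary state of $L$ is invariant under $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thermal}]
The Hamiltonian part of $L^B$ commutes with $H_0^B$, hence with $\sigma_B$. It therefore does not contribute to the derivative of the relative entropy. So the state $\varrho_t$ evolved by $L^B$ satisfies
\[
D(\varrho_t\|\sigma_B)\le e^{-\gamma_0t}D(\varrho_0\|\sigma_B)\le e^{-\gamma_0t}(\log q+2\beta J)|B| .
\]
Pinsker's inequality gives (R) with $\omega_B=\sigma_B$, and Theorem \ref{thm:limit}(2) applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}

For $u\ge r$ define
\begin{equation}\label{eq:Dx}
D_x(u,r)Y=\sum_{a,c\text{ at }x}\Big(K^\ve_{ac}(u-r)[A_a(u),Y]A_c(r)-\overline{K^\ve_{ac}(u-r)}\,A_c(r)[A_a(u),Y]\Big).
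\end{equation}
We need two Redfield generators, one integrating over the past and one over the future:
\[
\cR_x^-(r)=i[v_x(r),\cdot\,]+\int_{-\infty}^rD_x(r,u)\,du,\qquad
\cR_x^+(r)=i[v_x(r),\cdot\,]+\int_r^\infty D_x(u,r)\,du .
\]
Inserting the Fourier decompositions of $A_a$ and $v_x$ and comparing with \eqref{eq:L}, we find for both signs
\begin{equation}\label{eq:redfield}
\cR_x^\pm(r)=L_x+\sum_{\nu\ne0}e^{i\nu r/\ve}\cR^\pm_{x,\nu}.
\end{equation}
Here $\nu$ runs over a fixed finite set, and each $\cR^\pm_{x,\nu}$ is a difference operator in $x^+$ of norm at most $C$. We drop the subscript $x$ to denote sums over $\Lambda$.

Let $\varphi,\psi\in\cP_s$, and put $\varphi_r=U(r,s)\varphi$, $\psi_r=U(r,s)\psi$ and $\la Y\ra_r=\la\varphi_r,Y\psi_r\ra$.

\smallskip\noindent\emph{Step 1: a speed limit.} For fixed $Y\in\cA_\Lambda$, put $Y_a=[A_a(r),Y]$. By \eqref{eq:normal},
\begin{equation}\label{eq:forward}
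\frac d{dr}\la Y\ra_r=\sum_x\la i[v_x(r),Y]\ra_r+i\sum_a\Big(\la b_a(r)\varphi_r,Y_a\psi_r\ra+\la\varphi_r,Y_ab_a(r)\psi_r\ra\Big).
\end{equation}
Lemma \ref{lem:hist}(3) and \eqref{eq:tele} show that, for every pair of histories,
\begin{equation}\label{eq:speedlimit}
\Big|\frac d{dr}\la Y\ra_r\Big|\le C\tn Y .
\end{equation}

\smallskip\noindent\emph{Step 2: the Born--Markov remainder.} Insert \eqref{eq:wick} into \eqref{eq:forward}. The times $u<s$ contribute at most $C\tau(r-s)\tn Y$. The remaining part of the last term is
\[
\sum_{a,c}\int_s^rK^\ve_{ac}(r-u)\,\la\varphi_r,Y_aU(r,u)A_c(u)\psi_u\ra\,du .
\]
Apply \eqref{eq:speedlimit} on $[u,r]$ twice: to $Y_a$ with the pair $(\varphi_u,A_c(u)\psi_u)$, and to $Y_aA_c(u)$ with the pair $(\varphi_u,\psi_u)$. Both matrix elements equal $\la Y_aA_c(u)\ra_u$ at time $u$. Hence
\[
\big|\la\varphi_r,Y_aU(r,u)A_c(u)\psi_u\ra-\la Y_aA_c(u)\ra_r\big|\le\min\Big\{2\|Y_a\|,\ C(r-u)\big(\tn{Y_a}+\tn{Y_aA_c(u)}\big)\Big\}.
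\]
For $a,c$ at $x$, the maps $Y\mapsto Y_a$ and $Y\mapsto Y_aA_c(u)$ are difference operators in $x^+$. By \eqref{eq:tele} and \eqref{eq:second}, the total error of this replacement is at most
\[
C\tn Y_2\int_0^\infty\ve^{-1}k(w/\ve)\min\{1,w\}\,dw\le C\eta(\ve)\tn Y_2 .
\]
The term containing $b_a(r)\varphi_r$ is treated in the same way, and produces the second term of \eqref{eq:Dx}. Extending the integrals from $[s,r]$ to $(-\infty,r]$ costs another $C\tau(r-s)\tn Y$. Altogether,
\begin{equation}\label{eq:BM}
\Big|\frac d{dr}\la Y\ra_r-\la\cR^-(r)Y\ra_r\Big|\le C\eta(\ve)\tn Y_2+C\tau(r-s)\tn Y .
\end{equation}

\smallskip\noindent\emph{Step 3: averaging.} Let $Y^r=e^{(t-r)L}Y$ and $g_\nu(r)=\la\cR^-_\nu Y^r\ra_r$. By \eqref{eq:BM} and \eqref{eq:redfield},
\[
\Big|\la Y\ra_t-\la Y^s\ra_s-\sum_{\nu\neq0}\int_s^te^{i\nu r/\ve}g_\nu(r)\,dr\Big|\le C\int_s^t\Big(\eta(\ve)\tn{Y^r}_2+\tau(r-s)\tn{Y^r}\Big)dr .
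\]
We have $\int_0^1\tau(w)\,dw\le\eta(\ve)$, and $\tau(w)\le\eta(\ve)$ for $w\ge1$. So the right-hand side obeys the bound claimed in the proposition.

By \eqref{eq:tele}, $|g_\nu(r)|\le C\tn{Y^r}$. By \eqref{eq:speedlimit}, \eqref{eq:tele} and \eqref{eq:second},
\[
|g_\nu'(r)|\le C\tn{\cR_\nu^-Y^r}+C\tn{LY^r}\le C\tn{Y^r}_2 .
\]
An integration by parts now bounds each oscillatory integral by $C\ve\big(\sup_r\tn{Y^r}+\int_s^t\tn{Y^r}_2\,dr\big)$. Taking the supremum over $\varphi,\psi\in\cP_s$ completes the proof. \qed

\section{Uniform relaxation at fixed coupling}\label{sec:relax}

We assume (H) and (M2), and use the notation of Section \ref{sec:apriori}. Both relaxation theorems rest on the following one-step estimate. Its error is proportional to the influences $F_y$ near $N$, not to $\|O\|$.

\begin{proposition}\label{prop:step}
Let $\cS$ be localized in $Z$, and let $Z^+\subset N\subset\Lambda$, $0<\Delta\le1$ and $0\le s\le t-\Delta$. Let $\varphi_s,\psi_s\in\cP_s$, and let them evolve under $H-H_N$. Then
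\[
\Big|\la\varphi_s,(\cS O_s)\psi_s\ra-\big\la\varphi_{s+\Delta},\big(\cS(\id+\Delta L_N)O_{s+\Delta}\big)\psi_{s+\Delta}\big\ra\Big|\le C|N|^3\|\cS\|(\Delta^2+\ve)M_{N^{+3}}(s).
\]
\end{proposition}

We postpone the proof to the end of the section.

\subsection{Relaxation under rapid mixing}

\begin{proof}[Proof of Theorem \ref{thm:forget}]
(1) Let $n=|\Lambda|$. Define $T\ge1$ and $\kappa$ by
\[
e^{\gamma T/2}=8C_Rn^{p+1},\qquad\kappa=\min\{\kappa_0,\gamma/(2p+2)\}.
\]
Then $T\le Cn$ and $e^{\kappa T}\le8C_Rn$. Put $\cM=\sup_{x,s}e^{\kappa(t-s)}F_x(s)$, which is finite. Since $\kappa\le\kappa_0$, we have $M_\Lambda(s)\le\cM e^{-\kappa(t-s)}$.

Fix $s\le t-T$, and abbreviate $\mu=\cM e^{\kappa T}e^{-\kappa(t-s)}$, so that $M_\Lambda\le\mu$ on $[s,s+T]$. Choose $\Delta\in[\sqrt\ve/2,\sqrt\ve]$ with $T/\Delta$ an integer.

Apply Proposition \ref{prop:step} with $\cS=\id$ and $Z=N=\Lambda$. The histories then do not move. We also have $\|(e^{\Delta L}-\id-\Delta L)Y\|_u\le C\Delta^2n^2\max_x\|\delta_xY\|_u$. Together these give
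\[
\|O_u-e^{\Delta L}O_{u+\Delta}\|_u\le Cn^3\ve\mu,\qquad s\le u\le s+T-\Delta .
\]
The maps $e^{j\Delta L}$ have norm one, and $\|\cdot\|_s\le\|\cdot\|_u$. We may therefore telescope over the $T/\Delta$ steps. Using also Lemma \ref{lem:reset} at time $s+T$, we obtain
\[
\|O_s-e^{TL}\Psi\|_s\le Cn^3T\sqrt\ve\,\mu,\qquad\text{where }\Psi=\la O_{s+T}\ra_\Omega\in\cA_\Lambda .
\]
Now $\|\Psi-\tr\Psi\|\le\tn\Psi\le n\mu$. Applying (R) to $\Psi-\tr\Psi$ gives $\|\delta_xe^{TL}\Psi\|\le2C_Rn^{p+1}e^{-\gamma T}\mu$. Hence
\[
e^{\kappa(t-s)}F_x(s)\le\cM e^{\kappa T}\big(Cn^3T\sqrt\ve+2C_Rn^{p+1}e^{-\gamma T}\big)\le\cM\big(Cn^5\sqrt\ve+\tfrac14\big)\le\tfrac12\cM,
\]
provided that $n\le c_0\ve^{-1/10}$ with $c_0$ small.

For $s\ge t-T$ we simply have $e^{\kappa(t-s)}F_x(s)\le2e^{\kappa T}\|O\|$. Therefore $\cM\le16C_Rn\|O\|$. Corollary \ref{cor:conv} yields
\begin{equation}\label{eq:box}
\|O_s-\omega^\ve_\Lambda(O)\|_s\le C|\Lambda|^2e^{-\kappa(t-s)}\|O\|,\qquad0\le s\le t,
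\end{equation}
and (1) is the case $s=0$.

(2) Let $\ell_*\ge0$ be the largest integer with $(\diam X+2R+2\ell_*+1)^d\le c_0\ve^{-1/10}$. If there is none, then $\ve\ge1/C_X$ and the claim is trivial. Put $\ell=\min\{\ell_*,\lfloor2v_*t\rfloor\}$ and $B=B_\ell$.

Take any terminal time $t'\ge t$, and let $s=t'-\ell/(2v_*)$. Lemma \ref{lem:cone}, together with \eqref{eq:box} for the box $B$, gives
\begin{equation}\label{eq:compare}
\|\Phi_{t'}(O)-\omega^\ve_B(O)\|\le\|O_s-O^B_s\|_s+\|O_s^B-\omega_B^\ve(O)\|_s\le C_Xe^{-c\ell}\|O\|.
\end{equation}
The number $\omega^\ve_B(O)$ does not depend on $t'$, and $\ell_*\ge c\,\ve^{-1/(10d)}-C_X$. Applying \eqref{eq:compare} at the times $t$ and $t'$ proves (2).
\end{proof}

\subsection{Relaxation under the Dobrushin condition}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Choose $\theta\in(0,1]$ so small that $(1-\gamma\Delta_0)e^{\theta C_D}\le1-\gamma\Delta_0/2$, and put $\kappa=\min\{\kappa_0,\gamma/8\}$. We may assume that $O$ is not a multiple of the identity. Define
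\[
\pi(x)=\sum_ye^{-\theta|x-y|}\|\delta_y\alpha_{t/\ve}(O)\|>0,\qquad
\cM=\sup_{j,\ 0\le s\le t}\frac{e^{\kappa(t-s)}\|\cS_jO_s\|_s}{\pi(x_j)}<\infty .
\]
Note that $\pi(x')\le e^{\theta|x-x'|}\pi(x)$. By \eqref{eq:D1},
\begin{equation}\label{eq:MZ}
M_{\{y\}}(s)\le C\cM\,\pi(y)e^{-\kappa(t-s)}.
\end{equation}

Let $\Delta\le\min\{1,\Delta_0\}$ and $\ve\le\ve_0:=\Delta^2$. The map $\cS_i(\id+\Delta L_{Q_i^+})$ is a convex combination of $\cS_i$ and the left-hand side of \eqref{eq:D2}, with weight $\Delta/\Delta_0$ on the latter. Therefore
\[
\|\cS_i(\id+\Delta L_{Q_i^+})O_{s+\Delta}\|_{s+\Delta}\le(1-\gamma\Delta/2)\,\cM\,\pi(x_i)e^{-\kappa(t-s-\Delta)}.
\]
For $s\le t-\Delta$, Proposition \ref{prop:step} with $N=Q_i^+$ and \eqref{eq:MZ} now give
\[
\frac{e^{\kappa(t-s)}\|\cS_iO_s\|_s}{\pi(x_i)}\le\Big((1-\gamma\Delta/2)e^{\kappa\Delta}+C\Delta^2\Big)\cM .
\]
For $s\ge t-\Delta$, Lemma \ref{lem:speed}(2) with $N=\emptyset$, together with \eqref{eq:tele} and \eqref{eq:MZ}, bounds the same ratio by $C+C\Delta\cM$. The constants do not depend on $\Delta$. We fix $\Delta$ small enough to obtain
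\[
\cM\le\max\big\{(1-\gamma\Delta/8)\cM,\ C+\cM/2\big\},
\]
and conclude that $\cM\le2C$.

Next, $\sum_x\pi(x)\le C\tn{\alpha_{t/\ve}(O)}\le C\tn O$. To see the last inequality, write $\alpha_u=\alpha'_u\alpha''_u$, where $\alpha''$ is generated by the terms $h_y$ whose support contains $x$, and $\alpha'$ by the others. Then $\delta_x\alpha_u=\alpha_u'\delta_x\alpha''_u$, and $\delta_x\alpha_u''$ is a difference operator in $x^+$. Now \eqref{eq:MZ} and Corollary \ref{cor:conv} give
\begin{equation}\label{eq:strong}
\|O_s-\omega_\Lambda^\ve(O)\|_s\le Ce^{-\kappa(t-s)}\tn O,
\end{equation}
which contains \eqref{eq:exact}.

To prove (R), fix $\Lambda$, $t$ and $Y\in\cA_\Lambda$. Apply \eqref{eq:exact} to $O=\alpha_{-t/\ve}(Y)$ and let $\ve\to0$. By Theorem \ref{thm:limit}(1), $\Phi_t(O)\to e^{tL}Y$. Thus
\[
\|e^{tL}Y-\tr e^{tL}Y\|\le C|\Lambda|e^{-\kappa t}\|Y\|.
\]
The semigroup is unital and contractive, so $e^{t'L}Y$ stays within the same distance of $\tr e^{tL}Y$ for all $t'\ge t$. This gives (R). Letting $t\to\infty$ in Theorem \ref{thm:limit}(2) then yields $|\omega^\ve_\Lambda(O)-\omega_\Lambda(O)|\le C_X\ve\|O\|$.

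Finally, using \eqref{eq:strong} in place of \eqref{eq:box}, we obtain \eqref{eq:compare} for every $\ell$. Letting $t'\to\infty$ gives $|\omega^\ve_\Lambda(O)-\omega^\ve_{B_\ell}(O)|\le C_Xe^{-c\ell}\|O\|$. The box $B_\ell$ is the same for all $\Lambda$ that contain the $\ell$-neighborhood of $\widehat X$. This proves the existence of the thermodynamic limit, with the stated rate.
\end{proof}

It remains to prove the one-step estimate.

\begin{proof}[Proof of Proposition \ref{prop:step}]
Write $\mu=M_{N^{+3}}(s)$. Since $\Delta\le1$, we have $M_{N^{+3}}(r)\le e\mu$ for $r\in[s,s+\Delta]$. Let $g(r)=\la\varphi_r,(\cS O_r)\psi_r\ra$. The maps $\cH_y$ with $y\notin N$ commute with $\cS$, so
\[
-g'(r)=\sum_{y\in N}\la\varphi_r,(\cS\cH_y(r)O_r)\psi_r\ra .
\]
We expand each term by \eqref{eq:normal}.

\smallskip\noindent\emph{Contractions with the past.} For $y\in N$, the protocols of $\varphi_r$ and $\psi_r$ do not couple to the bath at $y$ after time $s$. By Lemma \ref{lem:hist}(3), the terms $b_a^*\,\cS([A_a,O_r])$ and $\cS([A_a,O_r])\,b_a$ contribute at most $C\|\cS\|\tau(r-s)\mu$.

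\smallskip\noindent\emph{Contractions with the future.} By \eqref{eq:future}, the last two terms of \eqref{eq:normal} add up to
\begin{equation}\label{eq:fut2}
\sum_{a,c\text{ at }y}\int_r^t\Big(K^\ve_{ca}(u-r)\,\Xi_c(u,r)A_a(r)-\overline{K^\ve_{ca}(u-r)}\,A_a(r)\Xi_c(u,r)\Big)du .
\end{equation}
For fixed $u$, apply Lemma \ref{lem:speed}(2) on $[r,u]$ to the difference operator $[A_c(u),\cdot\,]$, with no term switched off. This gives
\[
\|\Xi_c(u,r)-[A_c(u),O_r]\|_r\le C(u-r)e^{\kappa_0(u-r)}\mu .
\]
By (M2), replacing $\Xi_c(u,r)$ with $[A_c(u),O_r]$ changes \eqref{eq:fut2} by at most $C\ve\mu$ in the seminorm $\|\cdot\|_r$. After this replacement, \eqref{eq:fut2} equals $\int_r^tD_y(u,r)O_r\,du$. Extending the integral to infinity costs $C\tau(t-r)\mu$.

We now integrate over $r$ and use $\int_0^\infty\tau\le C\ve$. With $\cR^+_N=\sum_{y\in N}\cR^+_y$, we arrive at
\begin{equation}\label{eq:almost}
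\Big|g(s)-g(s+\Delta)-\int_s^{s+\Delta}\big\la\varphi_r,(\cS\cR^+_N(r)O_r)\psi_r\big\ra\,dr\Big|\le C|N|\,\|\cS\|\,\ve\mu .
\end{equation}

\smallskip\noindent\emph{Freezing and averaging.} For fixed $r$, the map $\cS\cR_N^+(r)$ is a difference operator in $N^+$ of norm at most $C|N|\,\|\cS\|$. By Lemma \ref{lem:speed}(2), we may replace $\varphi_r,O_r,\psi_r$ in the integrand of \eqref{eq:almost} by their values at time $s+\Delta$. The total cost is $C|N|^3\|\cS\|\Delta^2\mu$.

Finally, by \eqref{eq:redfield}, the map $\int_s^{s+\Delta}\cR_y^+(r)\,dr-\Delta L_y$ is a difference operator in $y^+$ of norm at most $C\ve$. Replacing $\int_s^{s+\Delta}\cR^+_N(r)\,dr$ by $\Delta L_N$ therefore costs $C|N|\,\|\cS\|\ve\mu$.
\end{proof}

\section{Estimates for the Markovian system}\label{sec:markov}

The following bounds were used in Section \ref{sec:limit}. The arguments are standard \cite{Poulin,CLMP}, and we include them in the form we need.

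\begin{lemma}\label{lem:markov}
Assume \textup{(H)} and \textup{(M1)}, and let $Y\in\cA_\Lambda$ be supported in $\widehat X$.
\begin{enumerate}
\item $\tn{e^{uL}Y}_2\le C_X(1+u)^{2d}\|Y\|$ for all $u\ge0$.
\item If \textup{(R)} holds, then $\|e^{uL}Y-\omega_\Lambda(Y)\|+\tn{e^{uL}Y}_2\le C_Xe^{-cu}\|Y\|$ for all $u\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lindbladian $L-L_{x^+}$ commutes with $\delta_x$, and $\delta_xL_{x^+}$ is a difference operator in $x^{+2}$. Duhamel's formula gives
\[
\|\delta_xe^{uL}Y\|\le\|\delta_xY\|+C\int_0^u\sum_{y\in x^{+2}}\|\delta_ye^{wL}Y\|\,dw .
\]
As in Lemma \ref{lem:cone}, it follows that for some constant $v_1$,
\begin{equation}\label{eq:LR}
\|\delta_xe^{uL}Y\|\le4\|Y\|\min\{1,e^{v_1u-\dist(x,\widehat X)}\}.
\end{equation}
For any $Y'$ we have $\tn{Y'}_2\le(\sum_x\|\delta_xY'\|^{1/2})^2$. Together with \eqref{eq:LR}, this proves (1).

For (2), take $B=B_\ell$ with $\ell=\lceil(v_1+1)u\rceil$. The difference operator $L_y-L^B_y$ annihilates $\cA_B$ unless $y^+$ meets both $B$ and $\Lambda\setminus B$. By Duhamel's formula and \eqref{eq:LR} for $L^B$,
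\[
\|e^{uL}Y-e^{uL^B}Y\|\le Cu|B|e^{v_1u-\ell}\|Y\|.
\]
Condition (R) for $B$ now gives $\|e^{uL}Y-\omega_B(Y)\|\le C_Xe^{-cu}\|Y\|$. Applying the stationary state $\omega_\Lambda$ shows that $\omega_B(Y)$ may be replaced by $\omega_\Lambda(Y)$. In particular, $\|\delta_xe^{uL}Y\|\le C_Xe^{-cu}\|Y\|$ for every $x$. Taking the geometric mean of this bound and \eqref{eq:LR}, and summing as before, completes the proof.
\end{proof}

\appendix
\section{Verification of the Dobrushin condition}\label{sec:app}

\begin{proposition}\label{prop:examples}
Assume \textup{(H)} and \textup{(M1)}. In each of the following cases, \textup{(D)} holds whenever $\sup_x\|v_x\|$ is small enough.
\begin{enumerate}
\item The operators $h_x$ and $A_{(x,i)}$ act on the site $x$ only, and they and the baths are translation invariant. For $V=0$, the single-site generator has $0$ as a simple eigenvalue and all other eigenvalues in the open left half-plane.
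\item We have $q=2$, and the $h_x$ are functions of the $\sigma^3_y$. Each site is coupled through $\sigma_x^1$ and $\sigma^3_x$ to two uncorrelated baths, with rate functions $\widehat K_{x,1}$ and $\widehat K_{x,3}$, where $\inf_x\widehat K_{x,3}(0)>0$. Let $\mathsf s^x$ be the classical configuration $\mathsf s$ flipped at $x$. The flip rates $c_x(\mathsf s)=\widehat K_{x,1}(H_0(\mathsf s)-H_0(\mathsf s^x))$ satisfy
\begin{equation}\label{eq:liggett}
\inf_{\Lambda,\,x\in\Lambda}\Big(\min_{\mathsf s}\big(c_x(\mathsf s)+c_x(\mathsf s^x)\big)-\sum_{y\ne x}\max_{\mathsf s}|c_y(\mathsf s)-c_y(\mathsf s^x)|\Big)>0 .
\end{equation}
\end{enumerate}
\end{proposition}

Condition \eqref{eq:liggett} is a form of the criterion in \cite[Chapter I]{Liggett}. It holds if the functions $\widehat K_{x,1}$ are close to one positive constant on the finite set of local Bohr frequencies. This is the case for sufficiently hot broadband baths, whose temperatures may vary from site to site.

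\begin{proof}
Adding $V$ changes the left-hand side of \eqref{eq:D2} by a difference operator in $Q_i^{+2}$ of norm at most $C\Delta_0\sup_x\|v_x\|$. By \eqref{eq:tele} and \eqref{eq:D1}, this change can be absorbed into the $T_{ij}$, after halving $\gamma$ and enlarging $C_D$. So we may take $V=0$. We take $\ell_0=1$ and write $N=Q_i^+$. We will use that $\|\id+\Delta z+\Delta L'\|\le1+\Delta\operatorname{Re}z+O(\Delta^2)$ for a scalar $z$ and a Lindbladian $L'$ of bounded norm.

(1) The predual of the single-site generator preserves the traceless matrices. Its eigenvalues $z_n$ on them satisfy $\operatorname{Re}z_n\le-3\gamma$ for some $\gamma>0$. Choose a basis $(\xi_n)$ of the traceless matrices in which it is triangular, and rescale it so that the off-diagonal coefficients $e_{nn'}$ satisfy $\sum_{n'}|e_{nn'}|\le\gamma$.

Put $\cS_{x,n}Y=\zeta E_x(\xi_nY)$, with $\xi_n$ acting at $x$ and $\zeta>0$ small enough that $\|\cS_{x,n}\|\le1$. Expanding in the dual basis gives \eqref{eq:D1}. Moreover,
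\[
\cS_{x,n}(\id+\Delta L_N)=(\id+\Delta z_n+\Delta L_{N\setminus\{x\}})\cS_{x,n}+\Delta\sum_{n'}e_{nn'}\cS_{x,n'}.
\]
This is \eqref{eq:D2} for small $\Delta$.

(2) Let $\Pi_x=\frac12(\id-\Ad\sigma^3_x)$ and $\nabla_x=\frac12(\id-\Ad\sigma_x^1)$. We use the family consisting of all $\Pi_x$ and $\zeta\nabla_x$, with $\zeta\in(0,1)$ chosen last. The identity $\delta_x=\Pi_x+(\id-\Pi_x)\nabla_x$ gives \eqref{eq:D1}.

The map $\Pi_x$ commutes with every $L_y$, and the $\sigma^3_x$-coupling contributes $-2\widehat K_{x,3}(0)\Pi_x$ to $L_x$. Hence
\[
\Pi_x(\id+\Delta L_N)=\big(\id-2\Delta\widehat K_{x,3}(0)+\Delta L'\big)\Pi_x
\]
for a Lindbladian $L'$. This gives \eqref{eq:D2} for $\Pi_x$.

For $\nabla_x$, let $P=\prod_{z\in N^+}(\id-\Pi_z)$ be the projection onto operators that are diagonal on $N^+$. On its range, $L_yf=c_y(f^y-f)$ for $y\in N$, where $f^y=\Ad\sigma^1_y(f)$. The discrete product rule gives
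\[
\nabla_x(\id+\Delta L_N)P=T_x\nabla_x-2\Delta\sum_{y\in N\setminus\{x\}}(\nabla_xc_y)\,\Ad\sigma_x^1\,P\,\nabla_y,
\]
where
\[
T_x=\Big(\id-\Delta(c_x+c_x^x)+\Delta\sum_{y\in N\setminus\{x\}}c_y(\Ad\sigma^1_y-\id)\Big)P .
\]
For small $\Delta$ the map $T_x$ is completely positive, so $\|T_x\|=\|T_x1\|=1-\Delta\min(c_x+c_x^x)$. By \eqref{eq:liggett}, the norms of all the coefficients add up to at most $1-2\gamma\Delta$, for some $\gamma>0$.

Lastly, $\zeta\nabla_x(\id+\Delta L_N)(\id-P)$ is a combination of the $\Pi_z$, $z\in N^+$, with coefficients of total norm at most $C\zeta$. We fix $\Delta_0=\Delta$ and then choose $\zeta$ with $C\zeta\le\gamma\Delta_0$. This gives \eqref{eq:D2} for $\zeta\nabla_x$.
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{AN} J.~Agerskov and F.~Nathan. Markovian quantum master equations are exponentially accurate in the weak coupling regime. arXiv:2603.04504, 2026.

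\bibitem{AFH} R.~Alicki, M.~Fannes, and M.~Horodecki. On thermalization in Kitaev's 2D model. \emph{J. Phys. A} 42, 2009.

\bibitem{AW} H.~Araki and E.~J. Woods. Representations of the canonical commutation relations describing a nonrelativistic infinite free Bose gas. \emph{J. Math. Phys.} 4, 1963.

\bibitem{BFS} V.~Bach, J.~Fr\"ohlich, and I.~M. Sigal. Return to equilibrium. \emph{J. Math. Phys.} 41, 2000.

\bibitem{BLMT} A.~Bakshi, A.~Liu, A.~Moitra, and E.~Tang. A Dobrushin condition for quantum Markov chains: rapid mixing and conditional mutual information at high temperature. Preprint, 2025.

\bibitem{CDZ} H.~Chen, Z.~Ding, and R.~Zhang. Overcoming the Lamb shift in system-bath interaction models via KMS detailed balance: high-accuracy thermalization with time-bounded interactions. arXiv:2604.15616, 2026.

\bibitem{CLMP} T.~S. Cubitt, A.~Lucia, S.~Michalakis, and D.~P\'erez-Garc\'ia. Stability of local quantum dissipative systems. \emph{Comm. Math. Phys.} 337, 2015.

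\bibitem{Davies} E.~B. Davies. Markovian master equations. \emph{Comm. Math. Phys.} 39, 1974.

\bibitem{DK} W.~De~Roeck and A.~Kupiainen. `Return to equilibrium' for weakly coupled quantum systems: a simple polymer expansion. \emph{Comm. Math. Phys.} 305, 2011.

\bibitem{DLZ} Z.~Ding, B.~Li, and R.~Zhang. Efficient thermalization of one-dimensional noncommuting Hamiltonians via system-bath interactions with $\Theta(n)$ ancilla qubits. arXiv:2611.03422, 2026.

\bibitem{IM} T.~Ikeuchi and T.~Mori. Error bounds on the universal Lindblad equation in the thermodynamic limit. arXiv:2503.14916, 2025.

\bibitem{JP} V.~Jak\v{s}i\'c and C.-A. Pillet. On a model for quantum friction III. Ergodic properties of the spin-boson system. \emph{Comm. Math. Phys.} 178, 1996.

\bibitem{KB} M.~J. Kastoryano and F.~G. S.~L. Brand\~ao. Quantum Gibbs samplers: the commuting case. \emph{Comm. Math. Phys.} 344, 2016.

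\bibitem{KACR} J.~Kochanowski, \'A.~M. Alhambra, \'A.~Capel, and C.~Rouz\'e. Rapid thermalization of dissipative many-body dynamics of commuting Hamiltonians. arXiv:2404.16780, 2024.

\bibitem{Liggett} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{MZ} A.~W. Majewski and B.~Zegarlinski. Quantum stochastic dynamics I: spin systems on a lattice. \emph{Math. Phys. Electron. J.} 1, 1995.

\bibitem{Merkli} M.~Merkli. Quantum Markovian master equations: resonance theory shows validity for all time scales. \emph{Ann. Physics} 412, 2020.

\bibitem{MRSCT} J.~A. Monta\~n\`a-L\'opez, B.~Roos, S.~Stengele, \'A.~Capel, and R.~Trivedi. Is rapid mixing stable? arXiv:2609.36016, 2026.

\bibitem{ML} E.~Mozgunov and D.~Lidar. Completely positive master equation for arbitrary driving and small level spacing. \emph{Quantum} 4, 2020.

\bibitem{MFW} A.~M\"uller-Hermes, D.~Stilck Fran\c{c}a, and M.~M. Wolf. Relative entropy convergence for depolarizing channels. \emph{J. Math. Phys.} 57, 2016.

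\bibitem{NR} F.~Nathan and M.~S. Rudner. Universal Lindblad equation for open quantum systems. \emph{Phys. Rev. B} 102, 2020.

\bibitem{Palmer} P.~F. Palmer. The singular coupling and weak coupling limits. \emph{J. Math. Phys.} 18, 1977.

\bibitem{Paulsen} V.~Paulsen. \emph{Completely Bounded Maps and Operator Algebras}. Cambridge University Press, 2002.

\bibitem{Poulin} D.~Poulin. Lieb-Robinson bound and locality for general Markovian quantum dynamics. \emph{Phys. Rev. Lett.} 104, 2010.

\bibitem{RF} C.~Rouz\'e and D.~Stilck Fran\c{c}a. Rapid mixing of Gibbs samplers via quantum Dobrushin--Shlosman conditions. arXiv:2610.03578, 2026.

\bibitem{SNMU} K.~Shiraishi, M.~Nakagawa, T.~Mori, and M.~Ueda. Quantum master equation for many-body systems: derivation based on the Lieb-Robinson bound. arXiv:2404.14067, 2024.

\bibitem{SSAFR} S.~Slezak, M.~Scandi, \'A.~M. Alhambra, D.~Stilck Fran\c{c}a, and C.~Rouz\'e. Polynomial-time thermalization and Gibbs sampling from system-bath couplings. arXiv:2601.16154, 2026.

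\bibitem{TFC} R.~Trivedi, A.~Franco Rubio, and J.~I. Cirac. Quantum advantage and stability to errors in analogue quantum simulators. arXiv:2212.04924, 2022.

\bibitem{YRT} X.-H. Yu, M.~Rudner, and R.~Trivedi. Light-cones in many-body open quantum systems with memory. arXiv:2410.15481, 2024.

\end{thebibliography}

\end{document}
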